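# Anderson mixing without conditioning assumptions, and the exact worst-case rate of a sliding window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Bao, Liu and Yang proved that restarted Anderson mixing inherits the convergence bounds of GMRES and Arnoldi's method, provided it is safeguarded against ill-conditioning and residual growth. We remove both safeguards from their multi-step estimate. The plain method, of either type, follows the Krylov method until its residual has fallen to the size of the nonlinearity. An example shows that it can be unstable after that point. With one residual test we obtain local convergence, unconditional multi-step quadratic convergence, and an extension to the limited-memory method, which they left open. For symmetric Jacobians with spectrum in $[0,q]$ we then find the exact worst-case factor of the guarded limited-memory method at every depth. It decreases to $q/(2-q)$, so in the worst case restarting at depth two beats a sliding window of any depth.

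## 1. Setting and previous results

Let $g:\mathbb R^d\to\mathbb R^d$ have a fixed point, which we place at the origin. Write
$$r(x)=g(x)-x=-Ax+n(x),\qquad \varepsilon(t)=\sup_{\|x\|\le t}\|n(x)\|,$$
and $r_j=r(x_j)$, $n_j=n(x_j)$. If $A=I-g'(0)$, then $\varepsilon(t)=o(t)$. If moreover $g'$ is Lipschitz, then $\varepsilon(t)=O(t^2)$.

A step of Anderson mixing (AM) uses the window $k-m_k\le j\le k$:
$$\bar x_k=\sum_j\alpha^k_jx_j,\qquad \bar r_k=\sum_j\alpha^k_jr_j,\qquad \sum_j\alpha_j^k=1,\qquad x_{k+1}=\bar x_k+\beta_k\bar r_k .$$
The coefficients make $\bar r_k$ orthogonal to the differences of the $x_j$ (Type I) or of the $r_j$ (Type II). Fix a depth $m\ge1$ and start with $m_0=0$. The *restarted* method uses $m_{k+1}=(m_k+1)\bmod(m+1)$. The *windowed*, or limited-memory, method uses $m_{k+1}=\min(m_k+1,m)$.

As in [1], we assume
$$\langle Av,v\rangle\ge\mu\|v\|^2\quad(\mu>0),\qquad \|A\|\le L,\qquad 0<\beta\le\beta_k\le\beta'. \tag{A}$$
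Put $M_k=I-\beta_kA$, $\theta_k=\|M_k\|$ and $\bar n_k=\sum_j\alpha_j^kn_j$. Then
$$x_{k+1}=M_k\bar x_k+\beta_k\bar n_k,\qquad r_{k+1}=M_k\bar r_k+n_{k+1}-\bar n_k. \tag{1}$$
Let $\phi_k(v)=\min\{\|p(A)v\|:\deg p\le k,\ p(0)=1\}$. Let $\hat x_{k+1}$ be $M_k$ times the $k$-th iterate of Arnoldi's method (Type I) or GMRES (Type II) for $Ax=0$, started at $x_0$. When $n=0$, this is the iterate of full-memory AM [2]. The *factor* of a run converging to $0$ is $\limsup_k\|x_k\|^{1/k}$.

**The restarted method.** Wei, Bao, Liu and Yang [1, Lemma 4.4 and Theorem 4.5] assume a Lipschitz Jacobian. For a cycle starting at $x_0$ they prove $\|x_{k+1}-\hat x_{k+1}\|=O(\|x_0\|^2)$. From this they deduce
$$\|r_{k+1}\|\le\theta_k\phi_k(r_0)+O(\|x_0\|^2)$$
for Type II, a Type-I analogue, and $(d+1)$-step quadratic convergence if the depth reaches $d$.

Their method must restart when a Gram–Schmidt pivot falls below $\tau$ times the first pivot, or when the residual grows by a factor $\eta$. The constants in the proof blow up as $\tau\to0$, while their experiments use $\tau$ as small as $10^{-32}$. For Type I, boundedness of the residuals is a further hypothesis. The windowed method is left as future work.

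**Other nonlinear results.** Analyses at general depth usually assume bounded coefficients [3] or a well-conditioned history [4, 5], or constrain the coefficients [7, 8]. Chupin, Dupuy, Legendre and Séré [6] obtain a priori coefficient bounds and acceleration for adaptive Type-II methods, in neighbourhoods that shrink with an algorithmic parameter. Quartz, Liu and De Sterck [9] give a local rate for the plain windowed method of depth one. They also show that global convergence fails at every larger depth.

**Windowed rates.** For symmetric linear contractions, Garner, Lerman and Zhang [7] give a bound on the factor that is independent of $m$, and they expect an improvement for $m\ge2$. When the spectrum has endpoints $0$ and $q$, their bound is at least $q/\sqrt{2-q}$. Lerman and Zhang [8] characterize the linear contractions for which the factor is always below the contraction constant. They also give upper bounds from polynomial certificates.

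## 2. Results

Let $\chi=L/\mu$ for Type I and $\chi=1$ for Type II.

**Theorem 1 (no safeguards).** Assume (A). There are constants $R,K$, depending only on $m,\mu,L,\beta,\beta'$, with the following property. Run plain AM of either type from any $x_0$ with $m_k=k$, and put $\varepsilon=\varepsilon(R\|x_0\|)$. Suppose that $k\le m$ and
$$\|r_0\|>K\varepsilon,\qquad \max(\|\bar r_{j-1}\|,\|r_j\|)>K\varepsilon\quad(1\le j\le k). \tag{2}$$
Then step $k$ is uniquely defined, $\|\alpha^k\|_1\le K$, and
$$\|x_{k+1}-\hat x_{k+1}\|\le K\varepsilon,\qquad \|r_{k+1}\|\le\chi\theta_k\phi_k(r_0)+K\varepsilon. \tag{3}$$
Consequently, with no hypothesis on the run,
$$\min_{j\le m+1}\|r_j\|\le\chi\theta_m\phi_m(r_0)+K\varepsilon, \tag{4}$$
where the minimum is over the iterates that are defined.

For a Lipschitz Jacobian, $\varepsilon=O(\|x_0\|^2)$. Then (3) is the estimate of [1], with constants free of $\tau$ and $\eta$ and with no assumed bound on the residuals. Condition (2) can fail only after a quadratic decrease has already occurred. Near the solution, (2) is implied by the pivot test of [1] (see the end of Section 4).

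Inequality (4) also gives a method of either type with no safeguard parameter: restart each cycle from its iterate of least residual. Suppose that $\varepsilon(t)=o(t)$ and that $\|r(x)\|\ge c\|x\|$ for all $x$ and some $c>0$, as holds for a contraction. Then this method converges locally whenever $\chi\,(\sup_k\theta_k)\,\sup_{\|v\|=1}\phi_m(v)<1$.

Next we define *guarded* Type-II AM. Fix $\vartheta\in(0,1)$. At step $k$, compute the trial point $x^+=\bar x_k+\beta_k\bar r_k$ and accept it if
$$\|r(x^+)\|<\vartheta\|\bar r_k\|. \tag{5}$$
Otherwise set $m_{k+1}=0$, and let $x_{k+1}$ be whichever of $x_k,x^+$ has the smaller residual. Stop if $r_k=0$. Each step costs one evaluation of $g$. Residual tests are a standard device; see, for example, [10].

For a matrix $M$, a *linear run* is a sequence with arbitrary $u_{-m},\dots,u_0$ and
$$u_{k+1}=My_k,\qquad y_k=\text{the least-norm point of }\operatorname{aff}(u_{k-m},\dots,u_k)\qquad(k\ge0).$$
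These are the residuals of windowed Type-II AM on a linear problem. The usual one-point start is the case $u_{-m}=\dots=u_0$. The numbers $\Lambda_N=\sup\{\|u_N\|:\|u_0\|\le1\}$ are submultiplicative, so $\varrho_m(M)=\lim_N\Lambda_N^{1/N}$ exists.

**Theorem 2 (one test).** Let $g$ be differentiable at $0$, let $A=I-g'(0)$ satisfy (A), and let $\theta_k\le\theta<\vartheta$. The following hold for guarded AM.

(a) The coefficients are unique, and $\|\alpha^k\|_1\le2\,(2/(1-\vartheta))^{m}$.

(b) Both the restarted and the windowed method converge to $0$ from every sufficiently close $x_0$.

(c) A restarted cycle that begins at a point $x_s$ near $0$ ends, after at most $m+1$ steps, at a point $x_{s'}$ with
$$\|r_{s'}\|\le\theta\,\phi_m(r_s)+C\varepsilon(C\|r_s\|).$$
If $\varepsilon(t)=O(t^2)$ and $m$ is at least the degree of the minimal polynomial of $A$, then every such cycle gives $\|r_{s'}\|=O(\|r_s\|^2)$.

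(d) If $M_k\equiv M$, every windowed run converging to $0$ has factor at most $\varrho_m(M)$.

Unlike the bound in [1], part (c) gives the full degree-$m$ estimate even when a cycle is cut short. For an affine contraction, (5) fails only when the trial point is the solution, so (a) also bounds the coefficients of the plain method.

For $0<q<1$, let $\rho_m(q)$ be the unique $\rho\in(0,1)$ with
$$\lambda_{\min}\big([\rho^{|i-j|}]_{i,j=0}^{m+1}\big)=1-q. \tag{6}$$

**Theorem 3 (exact windowed rate).** Write $\rho=\rho_m(q)$.

(a) Let $M$ be symmetric with spectrum in $[-q/(m+1),\,q]$. Every linear run satisfies $\|u_{k+1}\|\le q\rho^{k-m}\|u_0\|$ for $k\ge0$. Hence $\varrho_m(M)\le\rho$.

(b) For $M=qI$ on $\mathbb R^{m+1}$, some linear run has $\|u_k\|=\rho^k$ for all $k$.

(c) For each $\vartheta\in(q,1)$ there is a $C^1$ map on $\mathbb R^{m+2}$, with Jacobian $qI$ at a fixed point, such that windowed Type-II AM with $\beta_k=1$ and a one-point start passes every test (5) and converges to that point with factor exactly $\rho$.

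(d) The numbers $\rho_m(q)$ decrease strictly from $\rho_1(q)=q/\sqrt{2-q}$ to the limit $q/(2-q)$. As $q\to1$,
$$1-\rho_m(q)\sim\Big(1+\cos\frac{\pi}{m+2}\Big)(1-q).$$

Theorems 2(d) and 3 show that $\rho_m(q)$ is exactly the largest factor of a convergent guarded windowed run, over all maps with $0\preceq M\preceq qI$. On this class, this proves the improvement expected in [7] and determines its size. Since $q/(2-q)>q^2$, no depth halves the worst-case iteration count of the fixed-point iteration.

Restarting does better. On the same class, Theorem 2(c) with the Chebyshev polynomial of degree two bounds the factor of the restarted method of depth two by $q/(8-8q+q^2)^{1/3}$. Since $8-8q+q^2-(2-q)^3=q(1-q)(4-q)>0$,
$$\frac{q}{(8-8q+q^2)^{1/3}}<\frac q{2-q}<\rho_m(q)\qquad\text{for every }m .$$

Finally, some safeguard is needed once (2) fails.

**Proposition 4.** There is a smooth global contraction of $\mathbb R^2$, with symmetric Jacobian, with the following property. For plain AM of either type with $m\ge2$ and $\beta_k=1$, there are starting points $x_0\to0$ for which steps $0,1,2$ are uniquely defined, $\|r_2\|\asymp\|x_0\|^2$, and $\|x_3\|\to\infty$.

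So the order of the threshold in (2) cannot be lowered. Lerman and Zhang [8], as described in [9], obtained local divergence for a scalar map by choosing among non-unique minimizers. Here the coefficients are unique.

## 3. The affine case

The history matrices of AM can be arbitrarily ill-conditioned. The next lemma shows that the polynomials behind them form a uniformly well-conditioned basis. Given the coefficients of a full-memory run, define
$$\pi_0=1,\qquad p_j=\sum_{i\le j}\alpha_i^j\pi_i,\qquad \pi_{j+1}(z)=(1-\beta_jz)\,p_j(z).$$
All of these polynomials equal $1$ at $0$. Let $|p|$ denote the sum of the moduli of the coefficients of $p$. In Sections 3 and 4, $C$ denotes constants depending only on $m,\mu,L,\beta,\beta'$.

**Lemma 5.** Let $B$ satisfy the conditions on $A$ in (A). Apply full-memory AM to $r(x)=r_0-B(x-x_0)$. Let $k\le m$, and suppose that $\nu=\min_{j<k}\|\bar r_j\|>0$, with $\nu=\infty$ if $k=0$. Then:

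1. The points $x_0,\dots,x_k$ are affinely independent. Their differences span $X_k=\operatorname{span}(r_0,\dots,B^{k-1}r_0)$, and $\alpha^k$ exists and is unique.
2. We have $|p_k|\le C$. Every $p$ of degree at most $k$ equals $\sum_{i\le k}c_i\pi_i$ with $\|c\|_1\le C|p|$. In particular, $\|\alpha^k\|_1\le C$.
3. We have $\|\bar r_k\|\le\chi\operatorname{dist}(0,r_0+BX_k)\le\chi\nu$.
4. If $\sum_{i\le k}c_i=0$, then $\|c\|_1\le C\|\sum_i c_ix_i\|/\nu$.

*Proof.* (1) Let $X_j$ be the span of the differences of $x_0,\dots,x_j$. Step $j$ seeks $\bar r_j\in r_0+BX_j$ orthogonal to $X_j$ or to $BX_j$. Coercivity gives a unique solution. We claim that
$$\operatorname{dist}(\bar r_j,X_j)\ge(\mu/L)\|\bar r_j\|. \tag{7}$$
This is clear for Type I. For Type II and $v\in X_j$,
$$\mu\|\bar r_j\|^2\le\langle B\bar r_j,\bar r_j\rangle=\langle B(\bar r_j-v),\bar r_j\rangle\le L\|\bar r_j-v\|\,\|\bar r_j\|.$$
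Since $X_{j+1}=X_j+\mathbb R\bar r_j$, the dimension increases at each step $j<k$. By induction $X_k$ lies in the stated Krylov space, so it equals that space.

(2) Let $1\le j\le k$. We have $\bar r_j=p_j(B)r_0$. If $\deg p_j<j$, this vector is a nonzero element of $X_j$, contrary to (7). So $\deg p_j=j$.

Write $p_j=(z-\lambda)s(z)$ for a complex root $\lambda$. Then $v=s(B)r_0$ is a nonzero vector in the complexification of $X_j$. Orthogonality gives
$$\lambda=\frac{v^*Bv}{\|v\|^2}\quad\text{(Type I)},\qquad \lambda=\frac{\|Bv\|^2}{(Bv)^*v}\quad\text{(Type II)}.$$
In both cases $\mu\le|\lambda|\le L^2/\mu$. Therefore $p_j$ and $\pi_j$ are products of $j$ factors $1-z/\lambda$, with $|\lambda|$ bounded above and below. The triangular matrix expressing $\pi_0,\dots,\pi_k$ in monomials has bounded entries, and its diagonal is bounded away from zero. Its inverse is therefore bounded.

(3) The set $r_0+BX_k$ contains every $\bar r_j$ with $j<k$, which gives the second inequality. For Type II the first is an equality. For Type I, let $y$ be the least-norm point of this set and write $\bar r_k=y+Bv$ with $v\in X_k$. Then $y\perp Bv$ and $\bar r_k\perp v$. If $v\ne0$, the cosine of the angle between $v$ and $Bv$ is at least $\mu/L$, so
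$$\|Bv\|^2=\langle\bar r_k,Bv\rangle\le\sqrt{1-\mu^2/L^2}\,\|\bar r_k\|\,\|Bv\|.$$
Hence $\|y\|^2=\|\bar r_k\|^2-\|Bv\|^2\ge(\mu/L)^2\|\bar r_k\|^2$.

(4) For $k\ge1$, write $v=\sum_i c_ix_i=c_k\beta_{k-1}\bar r_{k-1}+v'$, where
$$v'=\sum_{i<k}(c_i+c_k\alpha_i^{k-1})x_i\in X_{k-1}.$$
By (7), $|c_k|\beta_{k-1}\|\bar r_{k-1}\|\le(L/\mu)\|v\|$. Thus $|c_k|\le C\|v\|/\nu$ and $\|v'\|\le C\|v\|$. Apply induction to $v'$ and use $\|\alpha^{k-1}\|_1\le C$. ∎

## 4. Proof of Theorem 1

We first show that the nonlinear run is exactly a run on a nearby affine problem. Secant matrices are used in this way in [5], under a conditioning assumption. As in inexact Krylov methods [11], the perturbation may be inversely proportional to the residual.

**Step 1: an exact affine model.** Let $C_1\ge1$ be the bound on $\|\alpha^j\|_1$ given by Lemma 5 for the constants $(\mu/2,2L)$. Put $R=(C_1(1+2\beta'L))^{m+1}$.

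For $K\ge2$, condition (2) and $\|r_0\|\le L\|x_0\|+\varepsilon$ give $\varepsilon\le L\|x_0\|$. Suppose $j\le m$ and $\|\alpha^i\|_1\le C_1$ for all $i\le j$. Induction on the first identity in (1) then gives
$$\|x_i\|\le R\|x_0\|,\qquad \|n_i\|\le\varepsilon\qquad(i\le j+1). \tag{8}$$

We prove by induction on $k$ that, for $K$ large, (2) implies the existence of a matrix $B_k$ with
$$\|B_k-A\|\le\mu/2,\qquad r_i=r_0-B_k(x_i-x_0)\quad(i\le k). \tag{9}$$
Take $B_0=A$, and suppose that $B_{k-1}$ exists. Steps $0,\dots,k-1$ use only the residuals $r_0,\dots,r_{k-1}$. They therefore coincide with the steps of the affine run for $B_{k-1}$, and (8) holds for $i\le k$. By the second identity in (1) and by (2),
$$\nu=\min_{j<k}\|\bar r_j\|>\frac{(K-1-C_1)\,\varepsilon}{1+\beta'L}\ge0 .$$
So Lemma 5 for $B_{k-1}$ applies to $x_0,\dots,x_k$.

Define a linear map $E$ by $E(x_i-x_0)=n_i-n_0$ for $1\le i\le k$, and $E=0$ on $X_k^\perp$. Lemma 5(4) gives $\|E\|\le C\varepsilon/\nu$, which is at most $\mu/2$ for $K$ large. Then $B_k=A-E$ satisfies (9).

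Lemma 5 for $B_k$ now shows that step $k$ is uniquely defined, that $\|\alpha^k\|_1\le C_1$, and that $\|\bar r_k\|\le C\nu$.

**Step 2: comparison with the Krylov method.** By (1), (8) and induction,
$$\|x_j-\pi_j(A)x_0\|\le C\varepsilon\qquad(j\le k+1). \tag{10}$$
Write $\hat x_{k+1}=M_k\hat p(A)x_0$, where $\hat p$ is the Krylov residual polynomial. If the Krylov method terminates before step $k$, use its terminal polynomial. Lemma 5 for $A$ gives $|\hat p|\le C$.

By Lemma 5(2) for $B_k$, we have $p_k-\hat p=\sum_i c_i\pi_i$ with $\|c\|_1\le C$. Evaluation at $0$ gives $\sum_i c_i=0$. Put
$$v=\sum_i c_ix_i,\qquad \hat v=(p_k-\hat p)(A)x_0 .$$
Let $(w,\hat w)=(v,\hat v)$ for Type I, and $(w,\hat w)=(-\sum_i c_ir_i,\,A\hat v)$ for Type II. By (8) and (10),
$$\|v-\hat v\|+\|w-\hat w\|\le C\varepsilon\|c\|_1,\qquad \|Ap_k(A)x_0+\bar r_k\|\le C\varepsilon .$$
The orthogonality conditions of the two methods give $\bar r_k\perp w$ and $A\hat p(A)x_0\perp\hat w$. Therefore
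$$\begin{aligned}\min(\mu,\mu^2)\|\hat v\|^2\le\langle A\hat v,\hat w\rangle&=\langle Ap_k(A)x_0+\bar r_k,\hat w\rangle+\langle\bar r_k,w-\hat w\rangle\\&\le C\varepsilon\|\hat v\|+C\varepsilon\|\bar r_k\|\,\|c\|_1 .\end{aligned}$$
If $k=0$, then $\hat v=0$. Otherwise, in parts 3 and 4 of Lemma 5 the factors $\nu$ cancel, giving
$$\|\bar r_k\|\,\|c\|_1\le C\|v\|\le C(\|\hat v\|+\varepsilon).$$
Thus $\|\hat v\|^2\le C\varepsilon(\|\hat v\|+\varepsilon)$, and so $\|\hat v\|\le C\varepsilon$. Since
$$x_{k+1}-\hat x_{k+1}=\big(x_{k+1}-\pi_{k+1}(A)x_0\big)+M_k\hat v,$$
the first bound in (3) follows.

Lemma 5(3) for $A$ gives $\|A\hat x_{k+1}\|\le\chi\theta_k\phi_k(Ax_0)$. The GMRES polynomial for $(A,r_0)$ has bounded coefficients by Lemma 5(2), so $\phi_k(Ax_0)\le\phi_k(r_0)+C\varepsilon$. After enlarging $K$, this proves the second bound in (3).

Finally, either some $r_j$ with $j\le m$ has norm at most $K\varepsilon$, or (2) holds for $k=m$. In both cases (4) follows. ∎

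**Relation to the pivot test.** The $j$-th pivot in [1] is $\|q_j\|^2$ for Type II and $\beta_{j-1}|\langle\bar r_{j-1},q_j\rangle|$ for Type I. Here $q_j$ is a projection of $r_j-\bar r_{j-1}$ along $B_{j-1}X_{j-1}$, and this projection is bounded by the argument for Lemma 5(3). When (2) first fails, the pivot is therefore $O(\varepsilon^2)$, whereas the first pivot is of order $\|x_0\|^2$. So for fixed $\tau$ and small $x_0$, every step allowed by the test in [1] satisfies (2).

## 5. Proof of Theorem 2

Put $a_k=\|r_k\|$. This sequence is nonincreasing, because $\|\bar r_k\|\le a_k$. Let $s=k-m_k$.

**(a)** The idea that residual decrease forces affine independence appears in [6]. For $s\le j<k$, step $j$ was accepted and its window contains $s,\dots,j$. So the affine function
$$\ell_j(w)=1-\langle\bar r_j,w\rangle/\|\bar r_j\|^2$$
vanishes at $r_s,\dots,r_j$. By (5), its values at $r_{j+1},\dots,r_k$ and at $\bar r_k$ lie in $[1-\vartheta,1+\vartheta]$. Hence $r_s,\dots,r_k$ are affinely independent, and $\alpha^k$ is unique.

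Let $\sigma_j=1+\sum_{i>j}|\alpha_i^k|$. The identity $\ell_j(\bar r_k)=\sum_{i>j}\alpha_i^k\ell_j(r_i)$ gives
$$(1-\vartheta)|\alpha^k_{j+1}|\le(1+\vartheta)\sigma_{j+1}.$$
Thus $\sigma_j\le2\sigma_{j+1}/(1-\vartheta)$. Since $\sigma_k=1$ and $|\alpha_s^k|\le\sigma_s$, the bound follows.

**(b)** Choose a ball about $0$ on which $\|r(x)\|\ge\mu\|x\|/2$. If the window lies in this ball, then by (a) its points and the trial point have norm at most $Ca_s$. By (1),
$$\|r(x^+)-M_k\bar r_k\|\le\delta(a_s),\qquad \delta(t):=C\varepsilon(Ct)=o(t). \tag{11}$$
If the test fails, then $\|r(x^+)\|\le(\theta/\vartheta)\|r(x^+)\|+\delta(a_s)$, so
$$a_{k+1}\le\frac{\vartheta}{\vartheta-\theta}\,\delta(a_s). \tag{12}$$
For $x_0$ small, induction keeps all iterates in the ball. Whether or not the test fails, we then have $a_{k+1}\le\vartheta a_{\max(k-m,0)}$. This proves convergence.

**(c)** If a test fails during the cycle, use (12). Otherwise the cycle is a plain run with decreasing residuals, and (4) applies. If $m$ is at least the degree of the minimal polynomial, then $\phi_m\equiv0$, because $A$ is invertible.

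**(d)** We may assume that the run does not terminate. Fix $N\ge1$. We claim that
$$\limsup_k\,a_{k+2m+N}/a_k\le\Lambda_N. \tag{13}$$
Suppose that this ratio tends to $\lambda>0$ along a subsequence. For the steps $k+m,\dots,k+2m+N-1$, the error in (11) is at most $\delta(a_k)=o(a_k)$. By (12) and $\lambda>0$, none of these steps fails when $k$ is large. In particular, the windows of steps $k+2m,\dots,k+2m+N-1$ are full.

Pass to a further subsequence along which $r_{k+2m+i}/a_k\to u_i$ for $-m\le i\le N$. By (a), we may assume that the coefficients of these steps converge too. For $0\le i<N$, the limit $y_i$ of $\bar r_{k+2m+i}/a_k$ lies in $\operatorname{aff}(u_{i-m},\dots,u_i)$ and is orthogonal to its directions. It is therefore the least-norm point. By (11), $u_{i+1}=My_i$.

This is a linear run with $\|u_0\|\le1$ and $\|u_N\|=\lambda$, which proves (13). The factor is thus at most $\Lambda_N^{1/(N+2m)}$. Let $N\to\infty$. ∎

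## 6. Proof of Theorem 3

For $t=(t_0,\dots,t_m)\in[0,1)^{m+1}$, let $\Sigma(t)$ be the symmetric matrix indexed by $0,\dots,m+1$, with unit diagonal and $\Sigma_{ij}=t_i\cdots t_{j-1}$ for $i<j$. It is the covariance matrix of
$$Z_0=\xi_0,\qquad Z_{i+1}=t_iZ_i+\sqrt{1-t_i^2}\,\xi_{i+1},$$
where the $\xi_i$ are independent standard normal variables. Consequently, for $z_i=(-1)^iv_i$,
$$z^T\Sigma(t)^{-1}z=F(v;t):=v_0^2+\sum_{i=0}^m\frac{(v_{i+1}+t_iv_i)^2}{1-t_i^2},$$
and
$$1/\lambda_{\min}(\Sigma(t))=\max\{F(v;t):v\ge0,\ \|v\|=1\}. \tag{14}$$
A scalar argument will mean that all $t_i$ are equal. For a scalar argument, (14) increases continuously and strictly from $1$ to $\infty$. So (6) has a unique solution $\rho$.

### (a) The upper bound

Fix $N\ge1$. We show that $\|y_{N+m}\|\le\rho^N\|y_0\|$, and may assume $y_{N+m}\ne0$. Put $e_i=y_i/\|y_i\|$ and $t_i=\|y_{i+1}\|/\|y_i\|\in(0,q]$.

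For $0\le i<j\le i+m+1$, the vector $My_i=u_{i+1}$ belongs to window $j$. Hence $\langle y_j,My_i\rangle=\|y_j\|^2$, that is,
$$\langle e_j,Me_i\rangle=t_i\cdots t_{j-1}.$$
Let $0\le k<N$ and $\Sigma=\Sigma(t_k,\dots,t_{k+m})$. Since $M$ is symmetric,
$$z^T(\Sigma-I)z=\sum_{i\ne j}z_iz_j\langle e_{k+i},Me_{k+j}\rangle .$$
Expand in an orthonormal eigenbasis of $M$. An eigenvector with eigenvalue $\lambda$ contributes $\lambda[(\sum_i w_i)^2-\sum_i w_i^2]$, where $w_i$ is the corresponding coordinate of $z_ie_{k+i}$. The bracket lies between $-\sum_i w_i^2$ and $(m+1)\sum_i w_i^2$. So the contribution is at least $-q\sum_i w_i^2$. Summing gives $\Sigma\succeq(1-q)I$, and therefore
$$F(v;t_k,\dots,t_{k+m})\le1/(1-q)\qquad(v\ge0,\ \|v\|=1). \tag{15}$$

For $v\ge0$, the $i$-th summand of $F$ is a power series in $t_i$ with nonnegative coefficients. It is thus nondecreasing and convex in $\log t_i$; this device goes back to Kingman [13]. The geometric mean of $t_i,\dots,t_{N-1+i}$ is
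$$(\|y_{N+i}\|/\|y_i\|)^{1/N}\ge\bar t:=(\|y_{N+m}\|/\|y_0\|)^{1/N}.$$
Average (15) over $k$ and apply Jensen's inequality to each summand. This gives $F(v;\bar t)\le1/(1-q)$ for every such $v$, so $\bar t\le\rho$ by (14).

Thus $\|y_k\|\le\rho^{k-m}\|y_0\|$ for $k>m$, and the same bound is trivial for $k\le m$. Finally, $\|u_{k+1}\|\le q\|y_k\|$ and $\|y_0\|\le\|u_0\|$.

### (b) An extremal linear run

The matrix of the form $F(\cdot\,;\rho)$ is nonnegative and irreducible. By the Perron–Frobenius theorem, the positive semidefinite matrix
$$G=\big(\Sigma(\rho)-(1-q)I\big)/q$$
has a one-dimensional kernel, spanned by a vector with no zero entry. So $G$ is the Gram matrix of unit vectors $e_0,\dots,e_{m+1}\in\mathbb R^{m+1}$, any $m+1$ of which are linearly independent. Since $G$ is Toeplitz, the relations $Ue_i=e_{i+1}$ for $0\le i\le m$ define an orthogonal map $U$.

Put $S=\rho U$, $u_k=S^ke_0$ and $y_k=u_{k+1}/q$. For $0\le l\le m$,
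$$\langle y_k,u_{k-l}\rangle=\rho^{2k+2}/q^2=\|y_k\|^2 .$$
The independent vectors $u_{k-m},\dots,u_k$ therefore affinely span the hyperplane through $y_k$ orthogonal to $y_k$. Its least-norm point is $y_k$. Hence $(u_k)$ is a linear run for $qI$, with $\|u_k\|=\rho^k$. (Rotating orbits are also used in [8], where the rotation comes from the matrix itself.)

### (c) An extremal run from a one-point start

We prescribe the residuals, compute the iterates they generate, and then interpolate a map $g$.

**A root estimate.** In (b), $y_k=\sum_{j=0}^m\alpha_ju_{k-m+j}$ with $\alpha$ independent of $k$. Write
$$z^{m+1}-\sum_j\alpha_jz^j=(z-1)\Phi(z),\qquad \Phi(z)=\sum_{j=0}^m\Phi_jz^j,\qquad\Phi_m=1.$$
Every root $\lambda$ of $\Phi$ has $|\lambda|<\rho$, by the classical argument for orthogonal polynomials on a circle. Indeed, let $w=u_1-u_0$. The vectors $S^jw$ with $0\le j<m$ are independent and orthogonal to $y_m$, and $\Phi(S)w=-(1-q)y_m$. Write $\Phi=(z-\lambda)s(z)$ and $v=s(S)w\ne0$. Then $Sv=\lambda v-(1-q)y_m$, so
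$$\rho^2\|v\|^2=|\lambda|^2\|v\|^2+(1-q)^2\|y_m\|^2 .$$

**The iterates.** Work in $\mathbb R^{m+1}\oplus\mathbb Re$, and fix $N\ge m$. Let $r_k=u_k$ for $k>N$, and let $(r_0,\dots,r_N)$ range over a small ball $V_N$ about $(u_0,\dots,u_N)$. Define $x_k$ by the windowed Type-II rule with $x_0=0$, $\beta_k=1$, and these residuals.

At the centre of $V_N$ we have $\|r_{k+1}\|=q\|y_k\|\le q\|\bar r_k\|$ for all $k\ge0$. Only finitely many steps depend on the perturbation. So every test (5) passes when $V_N$ is small enough.

Put $f_k=(1-q)x_k+r_k$. For $k>N+m$ we have $r_{k+1}=q\bar r_k$, which gives
$$f_{k+1}=\sum_j\alpha_jf_{k-m+j}. \tag{16}$$
This recurrence conserves $\sum_j\Phi_jf_{k+j}$. By the root estimate, $f_k=f_\infty+O(\gamma^k)$ for some $\gamma<\rho$, where $f_\infty=\sum_j\Phi_jf_{k+j}/\Phi(1)$ for large $k$. With $x_\infty=f_\infty/(1-q)$, we obtain
$$r_k=-(1-q)(x_k-x_\infty)+(f_k-f_\infty),\qquad \|x_k-x_\infty\|\sim\rho^k/(1-q). \tag{17}$$

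**The points can be made distinct.** Each $x_j$ with $0\le j\le\infty$ is a rational function on $V_N$. By (17), only finitely many pairs $i<j\le\infty$ have $x_i=x_j$ for the unperturbed sequence. Choose $N$ larger than all finite indices in these pairs. We show that for each such pair, $x_j-x_i$ is not identically zero.

Replace $r_l$ by $u_l+he$. This leaves $x_0,\dots,x_l$ unchanged. It changes the inner products of residuals, and hence the coefficients, only by $O(h^2)$.

- If $j<\infty$, take $l=j-1$. At $h=0$ we have $\partial_hx_j=\alpha_l^le$. Here $\alpha_0^0=1$. For $l\ge1$, $\alpha_l^l=0$ would give $\|\bar r_{l-1}\|\le\|\bar r_l\|\le\|r_l\|$, contrary to (5).
- If $j=\infty$, take $l=N$. Then $\partial_h(x_k+r_k)=\eta_ke$, where $\eta_k=0$ for $k<N$, $\eta_N=1$, and $\eta$ satisfies (16) for $k\ge N$. The conserved sum equals $1$, so $\partial_hx_\infty=e/\Phi(1)\ne0$.

Each coincidence $x_i=x_j$ therefore occurs on a null subset of $V_N$. Choose a point outside this countable union.

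**The map.** Let $\psi$ be smooth and supported in the unit ball, with $\psi(0)=1$. By (17) and distinctness, for small $c>0$ the closed balls of radius $c\rho^k$ about the $x_k$ are disjoint. Moreover, the $k$-th ball lies at distance of order $\rho^k$ from $x_\infty$. Define
$$g(x)=x_\infty+q(x-x_\infty)+\sum_{k\ge0}\psi\Big(\frac{x-x_k}{c\rho^k}\Big)(f_k-f_\infty).$$
The $k$-th term is $O(\gamma^k)$, and its derivative is $O((\gamma/\rho)^k)$. Hence $g$ is $C^1$, fixes $x_\infty$, and has $g'(x_\infty)=qI$. By (17), $g(x_k)-x_k=r_k$. So $(x_k)$ is the AM run for $g$, and its factor is $\rho$.

### (d) The values of $\rho_m(q)$

For $m=1$,
$$\det\big(\Sigma(\rho)-(1-q)I\big)=(q-\rho^2)\big(q^2-(2-q)\rho^2\big).$$
Its first positive zero is $q/\sqrt{2-q}$.

For $0<\rho<1$, the lowest eigenvalue of $\Sigma(\rho)$ is simple and its eigenvector has no zero entry, as in (b). So this eigenvalue decreases strictly with the order of the matrix. Its limit is $(1-\rho)/(1+\rho)$, the minimum of the Toeplitz symbol [12]. Hence $\rho_m(q)$ decreases strictly to $q/(2-q)$.

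As $q\to1$ we have $\rho\to1$ and $(1-\rho^2)F(v;\rho)\to\sum_i(v_{i+1}+v_i)^2$. The largest eigenvalue of this form is that of the Laplacian of a path with $m+2$ vertices, namely $2+2\cos\frac\pi{m+2}$. By (14), $(1-\rho^2)/(1-q)$ tends to this number. ∎

## 7. Proof of Proposition 4

Near the origin, let
$$g(a,b)=\nabla\big(a^2/4+a^2b\big)=(a/2+2ab,\ a^2).$$
Cutting off the cubic term of the potential outside a small ball makes $g$ a smooth global contraction with symmetric Jacobian.

Start at $(h,ch^2)$, and rescale the two coordinates by $h$ and $h^2$. The map becomes $(a/2+2h^2ab,\ a^2)$, and the inner product becomes proportional to $aa'+h^2bb'$. For either type, steps $0$ and $1$ depend smoothly on $(c,h)$ near $(3,0)$. At $h=0$ we find $\alpha^1=(-1,2)$ and
$$\begin{aligned}x_0&=(1,c),&x_1&=(\tfrac12,1),&x_2&=(0,-\tfrac12),\\ r_0&=(-\tfrac12,1-c),&r_1&=(-\tfrac14,-\tfrac34),&r_2&=(0,\tfrac12).\end{aligned}$$
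The three iterates are not collinear near $(c,h)=(3,0)$.

Let $D=\det(r_1-r_0,\,r_2-r_0)$. When $D\ne0$ and $h\ne0$, step $2$ of either type is uniquely determined by $\bar r_2=0$. By Cramer's rule, $Dx_3$ extends smoothly to a neighbourhood of $(3,0)$. At $h=0$,
$$D=\frac{3-c}4,\qquad Dx_3=\Big(0,-\frac1{16}\Big).$$
By the implicit function theorem, for each small $h>0$ the function $D$ has a simple zero $c(h)$ near $3$, at which $Dx_3\ne0$. Hence $\|x_3\|\to\infty$ as $c\to c(h)$, with $h$ fixed. In the original coordinates, $\|x_0\|\asymp h$ and $\|r_2\|\asymp h^2$. ∎

## 8. What remains open

The constant $K$ in Theorem 1 is independent of the dimension, but it depends on $m$ and we have not optimized it. Theorems 2 and 3 concern Type II.

The factor $\rho_m(q)$ is attained by a linear map with a suitable initial window, and by a $C^1$ map from a suitable one-point start. We do not know whether linear symmetric maps with a one-point start can approach it. We also do not know the exact factor when the spectrum extends below $-q/(m+1)$.
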